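\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem*{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\E}{\mathbb{E}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[1]{\langle #1\rangle}

\title{Even Faster Combinatorial $k$-Clique Algorithms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Exhaustive search detects a $k$-clique in time $O(n^k)$, and it is conjectured that no combinatorial algorithm saves a polynomial factor. Abboud, Fischer and Shechter gave a reduction from $k$-Clique to Triangle detection that saves about one logarithmic factor for each additional vertex of the clique. The fastest combinatorial algorithm known today instead feeds the triangle algorithm of Cui, Liu and Woodruff into the Ne\v{s}et\v{r}il--Poljak reduction, and runs in time $n^k/2^{\Omega(\sqrt{k\log n})}$.

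We give a reduction that saves a factor $2^{\Omega(\sqrt{\log n})}$ for each vertex. It yields a deterministic combinatorial algorithm with running time $O(n^k/2^{ck\sqrt{\log n}})$ for every fixed $k\ge5$, where $c>0$ is an absolute constant. This improves the state of the art for all sufficiently large $k$. The main ingredient is an embedding theorem for cliques in sparse graphs whose rate of density increment does not depend on the size of the clique.
\end{abstract}

\section{Introduction}

The $k$-Clique problem asks whether a given $n$-vertex graph contains $k$ pairwise adjacent vertices. Throughout, $k$ is a constant. Trying all candidates takes time $O(n^k)$. Ne\v{s}et\v{r}il and Poljak~\cite{NP85} reduced the problem to Triangle detection on about $n^{k/3}$ vertices, where fast matrix multiplication gives a polynomial speedup.

Algebraic methods of this kind have recently become much more powerful. They now give polynomial speedups for 3SUM and APSP~\cite{AV26}, for hypercliques~\cite{ALPPW26,Fis26}, and for cliques in logarithmic space~\cite{JMN26}. Nothing comparable is known for \emph{combinatorial} algorithms, which do without algebraic cancellations. The following informal conjecture underlies many conditional lower bounds; see~\cite{ABV18,AFS24}.

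\begin{conjecture}[Combinatorial $k$-Clique]
For no $k\ge3$ and $\varepsilon>0$ does $k$-Clique have a combinatorial $O(n^{k-\varepsilon})$-time algorithm.
\end{conjecture}

A large clique gives an algorithm more to work with than a triangle does. It is therefore natural to ask how quickly the achievable saving grows with $k$.

\paragraph{Previous Combinatorial Bounds}
The known results fall into three groups. We ignore $\log\log n$ factors in this list.
\begin{enumerate}
\item \emph{Logarithmic savings for triangles.} The Four-Russians method~\cite{ADKF70} saves $\log^2n$. This was raised to $\log^{2.25}n$ by Bansal and Williams~\cite{BW12}, to $\log^3n$ by Chan~\cite{Cha15}, and to $\log^4n$ by Yu~\cite{Yu18}.
\item \emph{A logarithmic saving per vertex.} Vassilevska~\cite{Vas09} saved $\log^{k-1}n$ for $k$-Clique. Abboud, Fischer and Shechter~\cite{AFS24} reduced $k$-Clique to Triangle detection with an extra saving of $\log^{k-3}n$, and so saved $\log^{k+1}n$ in total.
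\item \emph{Quasi-polynomial savings for triangles.} Abboud, Fischer, Kelley, Lovett and Meka~\cite{AFKLM24} saved $2^{\Omega((\log n)^{1/7})}$. Cui, Liu and Woodruff~\cite{CLW26} recently improved this to $2^{\Omega(\sqrt{\log n})}$.
\end{enumerate}
The bounds of the third group carry over to $k$-Clique. Running the algorithm of~\cite{CLW26} on graphs with $O(n^{\lfloor k/3\rfloor})$ vertices gives time
\[
n^k\big/2^{\Omega(\sqrt{k\log n})},
\]
which is the best combinatorial bound we are aware of. Its saving is exponential only in $\sqrt k$, whereas in the second group every vertex contributes a factor of its own. In this work we show that every vertex can contribute a quasi-polynomial factor.

\subsection{Our Results}

Our main result strengthens the reduction of~\cite{AFS24}. The saving per vertex rises from $\log n/\log\log n$ to $2^{\Omega(\sqrt{\log n})}$.

\begin{theorem}[Reduction from $k$-Clique to Triangle]\label{thm:reduction}
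There is an absolute constant $c>0$ such that the following holds for every $k\ge5$. Let $f$ be nondecreasing with $1\le f(n)\le n^{o(1)}$, and suppose that Triangle detection has a combinatorial algorithm running in time $O(n^3/f(n))$. Then $k$-Clique has a combinatorial algorithm running in time
\[
O\left(\frac{n^k}{f(\sqrt n)\cdot 2^{ck\sqrt{\log n}}}\right).
\]
The reduction is deterministic.
\end{theorem}

The proof gives $c=1/2500$, which we have not optimized. The theorem is already useful with exhaustive search as the triangle algorithm, that is, with $f=1$.

\begin{corollary}[Faster Combinatorial $k$-Clique Detection]\label{cor:main}
For every $k\ge5$ there is a deterministic combinatorial algorithm that detects $k$-cliques in time $O(n^k/2^{ck\sqrt{\log n}})$.
\end{corollary}

For all $k$ above an absolute constant, this beats the previous bound by a factor of $2^{\Omega(k\sqrt{\log n})}$.

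The reduction rests on a structural result. Consider a $k$-partite graph with parts $V_1,\dots,V_k$, and let $p_{ij}=e(V_i,V_j)/(|V_i||V_j|)$ be the edge density between $V_i$ and $V_j$. For nonempty $X\subseteq V_i$ and $Y\subseteq V_j$ with $i\neq j$, define the \emph{measure} and the \emph{relative density} by
\[
\mu(X)=\frac{|X|}{|V_i|},\qquad \rho(X,Y)=\frac{e(X,Y)}{p_{ij}\,|X|\,|Y|}.
\]

\begin{theorem}[Clique Embedding]\label{thm:embedding}
For all integers $k,R\ge2$ there are $\zeta>0$ and $b_0$ such that the following holds for every integer $b$ with $b_0\le b\le\log n$. Given a $k$-partite graph with parts of size at most $n$ and with $p_{ij}\ge2^{-b}$ for all $i\ne j$, we can find one of the following in deterministic time $O(n^4)$:
\begin{enumerate}[label=(\roman*)]
\item a $k$-clique;
\item an \emph{uneven pair}, that is, sets $X,Y$ with $\mu(X)\mu(Y)\cdot|\rho(X,Y)-1|\ge\zeta$;
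\item a \emph{dense spot}, that is, sets $X,Y$ with $\rho(X,Y)\ge R\cdot(\mu(X)\mu(Y))^{-1/(1000b)}$.
\end{enumerate}
\end{theorem}

The point is that the exponent $1/(1000b)$ does not depend on $k$. The closest earlier result is the sparse counting lemma of Filmus, Hatami, Hosseini and Kelman~\cite{FHHK24}. If the number of $k$-cliques is far from its expected value, their lemma gives either many vertices of low degree, or sets of measure $2^{-O_k(b^2)}$ and relative density $1+\Omega_k(1)$. It counts cliques, while Theorem~\ref{thm:embedding} only finds one. For our purpose, however, the dependence on $k$ is decisive. With an exponent $\varepsilon_k/b$ in~(iii), our analysis would save about $2^{k\sqrt{\varepsilon_k\log n}}$, so even a loss of $\varepsilon_k=1/k$ would erase the improvement.

\paragraph{What Remains Open}
We do not refute the Combinatorial $k$-Clique Conjecture. For each fixed $k$ our saving still has the form $2^{\Theta(\sqrt{\log n})}$, and the improvement lies in its dependence on $k$. We obtain nothing new for $k\le4$. The square root comes from Lemma~\ref{lem:increment} below, which shrinks the vertex sets by a factor $2^{\Theta(b)}$ in order to gain a constant factor in density. The triangle algorithm of~\cite{CLW26} pays the same price. It remains open to save $2^{\omega(\sqrt{\log n})}$ for some fixed $k$.

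\subsection{On Combinatorial Algorithms}

The term ``combinatorial'' has no agreed definition; see the discussions in~\cite{AFKLM24,AFS24}. Our algorithm is combinatorial in the same sense as those of~\cite{AFKLM24,CLW26}. It passes to induced subgraphs and deletes edges, and it decides where to do so from degrees and numbers of common neighbors, which it counts by brute force. Eigenvalues and Gaussian vectors occur only in the analysis. We make no claim of practicality, since the constant factor in the running time grows extremely fast with $k$.

\subsection{Outline}

Section~\ref{sec:prelim} fixes notation and recalls the techniques we build on. Section~\ref{sec:reduction} derives Theorem~\ref{thm:reduction} from Theorem~\ref{thm:embedding}. The rest of the paper proves Theorem~\ref{thm:embedding}. Section~\ref{sec:regularity} develops a regularization procedure, Section~\ref{sec:triangles} treats triangles, and Section~\ref{sec:cliques} passes from triangles to cliques.

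\section{Preliminaries}\label{sec:prelim}

Logarithms have base $2$. We use the word RAM with $\Theta(\log n)$-bit words, and constant factors in running times may depend on $k$. By taking $k$ copies of the vertex set, we may assume that the input is $k$-partite with parts of size $n$. We write $N(v)$ for the neighborhood of $v$, and $N_j(v)=N(v)\cap V_j$. If $V_i$ or $V_j$ is empty we set $p_{ij}=0$.

Finite sets carry the uniform distribution, so $\norm{u}_m=(\E|u|^m)^{1/m}$ and $\ip{u,w}=\E[uw]$ for functions on them. Let $u,w$ be independent random vectors in an inner product space, and let $u',w'$ be independent copies. The Cauchy--Schwarz inequality for $\E u^{\otimes m}$ and $\E w^{\otimes m}$ gives
\begin{equation}\label{eq:tensor}
\big(\E\ip{u,w}^m\big)^2\le\E\ip{u,u'}^m\cdot\E\ip{w,w'}^m .
\end{equation}

The \emph{box norm} of $F\colon X\times Y\to\mathbb R$ is defined by
\[
\norm F_\square^4=\E_{x,x'\in X}\big(\E_{y\in Y}F(x,y)F(x',y)\big)^2 .
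\]
It equals the Schatten $4$-norm of the matrix $F$ divided by $\sqrt{|X||Y|}$. Hence it is a norm, it is invariant under transposition, and it has the following two properties.
\begin{enumerate}[label=(B\arabic*)]
\item\label{B1} The row means satisfy $\norm{\E_yF(\cdot,y)}_2\le\norm F_\square$. In particular $|\E F|\le\norm F_\square$.
\item\label{B2} Restricting $F$ to an $s$-fraction of $X$ and an $s'$-fraction of $Y$ multiplies its box norm by at most $1/\sqrt{ss'}$.
\end{enumerate}

\subsection{Overview of Previous Techniques}

Our proofs are self-contained, but they use several known ideas.

\paragraph{Recursion}
The reduction of~\cite{AFS24} passes from $k$ to $k-1$ by enumerating the vertices of one part when their neighborhoods are small. It reaches that situation through the divide-and-conquer of Chan~\cite{Cha15} and Yu~\cite{Yu18}. We keep this outer structure. Recursing on a dense rectangle and then deleting its edges is the basic move of~\cite{AFKLM24}. Measuring a subproblem by its volume times a fractional power of its densities is due to~\cite{CLW26}.

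\paragraph{Density Increments}
Kelley and Meka~\cite{KM23} and Kelley, Lovett and Meka~\cite{KLM24} showed how positive semidefiniteness turns a lack of triangles into a denser rectangle. Kelley and Lyu~\cite{KL25} improved the size of that rectangle, and~\cite{CLW26} ties its size to the density gained. Lemma~\ref{lem:increment} is a version of this known step.

\paragraph{Regularity and Embedding}
Testing regularity through codegrees goes back to~\cite{ADLRY94}. Greedy embedding under a lower bound on densities goes back to~\cite{GRR00}. The inheritance of regularity by neighborhoods is a standard tool for subgraphs of sparse pseudorandom graphs~\cite{CFZ14}. We have no pseudorandom host graph, and the absence of dense spots takes its place.

\section{Combinatorial Quasi-Polynomial Savings for $k$-Clique}\label{sec:reduction}

In this section we prove Theorem~\ref{thm:reduction}, assuming Theorem~\ref{thm:embedding}. The recursion ends with the following base case.

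\begin{observation}[From $4$-Clique to Triangle]\label{obs:base}
Under the hypothesis of Theorem~\ref{thm:reduction}, a $4$-partite graph with parts of size at most $n$ can be tested for a $4$-clique in time $O\big(\prod_{i=1}^4\max\{|V_i|,\sqrt n\}\,/f(\sqrt n)\big)$.
\end{observation}
\begin{proof}
For each $v\in V_1$, cut $N_2(v),N_3(v),N_4(v)$ into blocks of size $\lceil\sqrt n\rceil$, padding with isolated vertices. Test each triple of blocks for a triangle in time $O(n^{3/2}/f(\sqrt n))$.
\end{proof}

We first describe the reduction informally. Call $\prod_i|V_i|$ the \emph{volume} of an instance. If some pair of parts has density below $2^{-b}$, we enumerate the vertices of one of them, which removes a part and saves a factor $2^b$. Otherwise we apply Theorem~\ref{thm:embedding}. Recursing on dense spots halves the total volume at the price of shrinking two parts by a factor $2^{O(b)}$. By the time a part has shrunk to $n^{0.9}$ vertices, it has therefore paid for a saving of $2^{\Omega(\log n/b)}$, and we enumerate its vertices as well. For $b=\Theta(\sqrt{\log n})$, each removed part earns $2^{\Omega(\sqrt{\log n})}$ in either case.

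\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
Assume that $n$ is sufficiently large in terms of $k$ and $f$, and set
\[
b=\Big\lfloor\frac{\sqrt{\log n}}{100}\Big\rfloor,\qquad
\gamma=\frac1{2000b},\qquad \alpha=\frac1{10k^2},\qquad R=\frac{16}{\alpha^2}.
\]
These values and $n$ stay fixed during the recursion. The algorithm receives an $r$-partite graph with $4\le r\le k$ and decides whether it has an $r$-clique.

\medskip\noindent\textsc{Clique}$(G=(V_1,\dots,V_r,E))$:
\begin{enumerate}
\item If $r=4$, answer by Observation~\ref{obs:base}.
\item Otherwise, look for an index $i$ with $|V_i|\le n^{0.9}$ or, failing that, with $p_{ij}<2^{-b}$ for some $j$. If there is one, recurse on the $(r-1)$-partite graph $G[N(v)]$ for each $v\in V_i$.
\item If there is none, apply Theorem~\ref{thm:embedding} to $G$.
\begin{enumerate}[label=\alph*.]
\item If it finds a clique, return YES.
\item If it finds an uneven pair $X\subseteq V_i$, $Y\subseteq V_j$, split $V_i$ into $X,V_i\setminus X$ and split $V_j$ into $Y,V_j\setminus Y$. Recurse on those of the four induced subgraphs that have no empty part.
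\item If it finds a dense spot $X\subseteq V_i$, $Y\subseteq V_j$, consider the pair $(X,Y)$, the pairs $(X,V_l)$ for $l\ne i$, and the pairs $(V_l,Y)$ for $l\ne j$. Rename so that $X\subseteq V_i$, $Y\subseteq V_j$ is the one of largest relative density. Recurse on the graph $G_1$ obtained by restricting $V_i,V_j$ to $X,Y$, and on the graph $G_2$ obtained from $G$ by deleting the edges between $X$ and $Y$.
\end{enumerate}
\end{enumerate}
A call that recurses returns YES if and only if one of its recursive calls does.

\medskip\noindent\emph{Correctness.}
In Steps 2, 3b and 3c, the cliques of $G$ correspond bijectively to the cliques of the subproblems. In Step~3c the renaming decreases neither the relative density nor the product of the measures, so $(X,Y)$ remains a dense spot. Each subproblem has fewer parts, fewer vertices or fewer edges than $G$, so the recursion terminates.

\medskip\noindent\emph{Running Time.}
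Define the \emph{potential} of an instance by
\[
\Phi(G)=\prod_{i}\varphi(|V_i|)\cdot\prod_{i<j}\bar p_{ij}^{\,\alpha},
\qquad\text{where}\quad
\varphi(m)=n^\gamma\max\{m,\sqrt n\}^{1-\gamma},\quad \bar p_{ij}=p_{ij}+4^{-b}.
\]
We have $\varphi(m)\ge\max\{m,\sqrt n\}$ for $m\le n$. Since $\alpha\binom r2\le1/20$, we also have
\begin{equation}\label{eq:densityfactor}
2^{-b/10}\le\prod_{i<j}\bar p_{ij}^{\,\alpha}\le2 .
\end{equation}
We show by induction along the recursion that an $r$-partite instance takes time at most
\begin{equation}\label{eq:claim}
C\lambda_r\Phi(G),\qquad\text{where}\quad\lambda_r=2^{b/10-(r-4)b/3}/f(\sqrt n)
\end{equation}
and $C\ge1$ is a constant. For $r=4$ this follows from Observation~\ref{obs:base} and~\eqref{eq:densityfactor}.

Let $r\ge5$. The work of a call, not counting its recursive calls, is at most $n^{-0.4}\Phi(G)$. Indeed, the work in Step~2 is at most a constant times the product of the three largest numbers $\max\{|V_i|,\sqrt n\}$, and the potential contains two further factors of at least $\sqrt n$. The work in Step~3 is $O(n^4)$, and there $\Phi(G)\ge2^{-b/10}n^{4.5}$. Since $\lambda_r=n^{-o(1)}$, it suffices to show that the potentials of the subproblems add up to at most $\frac12 2^{-b/3}\Phi(G)$ in Step~2, and to at most $(1-n^{-0.1})\Phi(G)$ in Steps 3b and 3c.

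\medskip\noindent\emph{Cost of Step 2.}
If $|V_i|\le n^{0.9}$, then $|V_i|\le n^{-0.1\gamma}\varphi(|V_i|)\le2^{-b/2}\varphi(|V_i|)$, because $\log n\ge10^4b^2$. Otherwise $p_{ij}<2^{-b}$ and $|V_j|>n^{0.9}$, and concavity gives
\[
\E_{v\in V_i}\varphi(|N_j(v)|)\le n^\gamma\big(p_{ij}|V_j|+\sqrt n\big)^{1-\gamma}
\le(2^{-b}+n^{-0.4})^{1-\gamma}\varphi(|V_j|)\le2^{-b/2}\varphi(|V_j|).
\]
In both cases $\sum_{v}\prod_{l\ne i}\varphi(|N_l(v)|)\le2^{-b/2}\prod_l\varphi(|V_l|)$. By~\eqref{eq:densityfactor},
\[
\sum_{v\in V_i}\Phi(G[N(v)])\le2^{1+b/10-b/2}\,\Phi(G)\le\tfrac122^{-b/3}\Phi(G).
\]

\medskip\noindent\emph{Cost of Step 3b.}
Pick a random subproblem $G'$ with probability $\nu$ equal to its share of the volume. For a pair of indices $e$, let $q_e=\bar p_e(G')/\bar p_e(G)$. Then $\E q_e=1$, and hence $q_e\le1/\nu$. As $(X,Y)$ is uneven and $\bar p_{ij}\le2p_{ij}$, we have $\E|q_{ij}-1|\ge\zeta/2$. By Cauchy--Schwarz,
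\[
(\E|q_{ij}-1|)^2\le\E(\sqrt{q_{ij}}-1)^2\cdot\E(\sqrt{q_{ij}}+1)^2\le8\,(1-\E\sqrt{q_{ij}}).
\]
All pairs satisfy $\E\sqrt{q_e}\le1$, so H\"older's inequality gives
\begin{equation}\label{eq:holder}
\E\prod_eq_e^\alpha\le\prod_e(\E\sqrt{q_e})^{2\alpha}\le(1-\zeta^2/32)^{2\alpha}.
\end{equation}
Passing from $G$ to $G'$ multiplies $\prod_l\varphi(|V_l|)$ by at most $\max\{\nu,n^{-0.4}\}^{1-\gamma}\le\nu^{1-\gamma}+n^{-0.3}$. Moreover $\prod_eq_e^\alpha\le\min\{\nu^{-1/20},2^{1+b/10}\}$. Therefore
\[
\frac{\Phi(G')}{\Phi(G)}\le\nu\prod_eq_e^\alpha+\big(\nu^{0.95-\gamma}-\nu^{0.95}\big)+2^{1+b/10}n^{-0.3}.
\]
The last two terms tend to $0$ as $n\to\infty$, uniformly in $\nu\in(0,1]$. Summing over the at most four subproblems and using~\eqref{eq:holder}, we get a total of $1-\Omega_k(1)\le1-n^{-0.1}$.

\medskip\noindent\emph{Cost of Step 3c.}
Write $\nu=\mu(X)\mu(Y)$ and $\rho=\rho(X,Y)$. Then $R\nu^{-2\gamma}\le\rho\le2^b$, so $\nu\ge2^{-1000b^2}\ge n^{-0.1}$. In particular $|X|,|Y|\ge\sqrt n$. By the renaming, no density in $G_1$ exceeds the corresponding density in $G$ by more than a factor $\rho$. Hence
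\[
\frac{\Phi(G_1)}{\Phi(G)}\le\nu^{1-\gamma}\rho^{1/20}\le\frac{\nu\rho}{\sqrt R}=\frac{\alpha\nu\rho}4 .
\]
The graph $G_2$ has lost a $\nu\rho$-fraction of the edges between $V_i$ and $V_j$, so
\[
\frac{\Phi(G_2)}{\Phi(G)}\le\Big(1-\frac{\nu\rho}2\Big)^\alpha\le1-\frac{\alpha\nu\rho}2 .
\]
The two ratios add up to at most $1-\alpha\nu\rho/4\le1-\nu\le1-n^{-0.1}$.

\medskip\noindent\emph{Total Time.}
This proves~\eqref{eq:claim}. The input has potential at most $2n^k$, and $(k-4)/3-1/10\ge k/25$ for $k\ge5$. The running time is thus $O(n^k2^{-kb/25}/f(\sqrt n))$, which is the claim with $c=1/2500$.
\end{proof}

\section{Regularity from Bounded Codegrees}\label{sec:regularity}

We now turn to Theorem~\ref{thm:embedding}. Fix $k$, $R$ and the graph $G$, and let $\theta=1/(1000b)$. The following conventions hold for the rest of the paper.

\paragraph{Normalization}
We identify a subgraph $H$ of $G$ between $X\subseteq V_i$ and $Y\subseteq V_j$ with the function on $X\times Y$ that equals $1/p_{ij}$ on edges and $0$ elsewhere. Here $p_{ij}$ always refers to the original parts, so $H\le2^b$. The \emph{degree} of $x$ is $\E_{y\in Y}H(x,y)$, and the \emph{codegree} of $x,x'$ is $\E_{y\in Y}H(x,y)H(x',y)$.

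\paragraph{Constants}
All constants may depend on $k$ and $R$, and we take $b$ sufficiently large in terms of the finitely many constants that are used. The letter $M$ denotes a constant that is at least $1$, and $\delta$ denotes a constant in $(0,1)$. A subset $X$ of a part is \emph{$M$-large} if $\mu(X)\ge2^{-Mb}$. Any constant fraction of an $M$-large set is $(M+1)$-large, however small the constant.

\paragraph{Inspection}
To \emph{inspect} a pair $(X,Y)$ is to test whether it is a dense spot. If it is, the whole algorithm stops and outputs it. We may therefore assume that every inspected pair satisfies
\begin{equation}\label{eq:inspect}
\rho(X,Y)<R\,(\mu(X)\mu(Y))^{-\theta}.
\end{equation}
Every algorithmic statement about $G$ below carries the tacit alternative that a dense spot is found. We compute with $O(\log n)$-bit rationals. Comparisons involving powers, as in~\eqref{eq:inspect}, take polylogarithmic time, and an $O(n^3)$-time procedure below makes only $O(n^2)$ of them.

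\begin{lemma}[Bounded Codegrees]\label{lem:codegrees}
For every $M$ there is $K\ge1$ such that the following holds. Given $M$-large sets $X,Y$ in different parts, we can ensure in time $O(n^3)$ that the degree function $D$ on $X$ and the codegree function $P$ on $X\times X$ of the graph $G[X,Y]$ satisfy $\norm D_b\le K$ and $\norm P_b\le K$.
\end{lemma}
\begin{proof}
Let $Y'\subseteq Y$ be $(M+2)$-large. Inspect $(X_t,Y')$ for each of the at most $n$ nonempty sets $X_t=\{x\in X:\rho(\{x\},Y')\ge t\}$. By~\eqref{eq:inspect} we get $|X_t|/|X|\le(K_0/t)^{1/\theta}$, where $K_0=R\,2^{(2M+2)/1000}$. Since $1/\theta\ge2b$,
\[
\E_{x\in X}\rho(\{x\},Y')^b\le K_0^b+\int_{K_0}^\infty bt^{b-1}(K_0/t)^{2b}\,dt=2K_0^b .
\]
Taking $Y'=Y$ gives $\E D^b\le2K_0^b$. Next take $Y'=N(x)\cap Y$ for every $x$ with $D(x)\ge2^{-b}$. This set is $(M+2)$-large, and $P(x,x')=D(x)\,\rho(\{x'\},Y')$. For the other $x$ we have $P(x,x')\le2^bD(x)\le1$. So $\E P^b\le1+4K_0^{2b}$, and $K=5K_0^2$ works.
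\end{proof}

In a sparse graph, a large box norm need not be witnessed by sets of constant measure. We show next that it is so witnessed when the codegrees have bounded high moments. The reason is a variant of Welch's bound~\cite{Wel74}: a positive semidefinite kernel without a large eigenvalue has moments that grow at least like those of a Gaussian. The eigenvalues of a kernel $Q$ on $U\times U$ are those of the operator $u\mapsto\E_{x'}Q(\cdot,x')u(x')$.

\begin{lemma}[Gaussian Moments]\label{lem:welch}
Let $Q\ne0$ be positive semidefinite with largest eigenvalue $\lambda$, and let $\sigma=\norm Q_2$. For every integer $m\ge1$,
\[
\norm Q_{2m}^2\ge\frac me\cdot\frac{\sigma^4}{\sigma^2+2m\lambda^2}.
\]
\end{lemma}
\begin{proof}
Write $Q(x,x')=\ip{u_x,u_{x'}}$ with Euclidean vectors $u_x$, and let $\Sigma=\E_xu_xu_x^T$. The nonzero eigenvalues $\lambda_i$ of $\Sigma$ are those of $Q$, and $\E_xu_x^T\Sigma u_x=\sum_i\lambda_i^2=\sigma^2$. Let $g,g'$ be independent centered Gaussian vectors with covariance $\Sigma$, and let $c_m=(2m-1)!!\ge(m/e)^m$. By Jensen's inequality,
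\[
\E\ip{u_x,g}^{2m}=c_m\E_x(u_x^T\Sigma u_x)^m\ge c_m\sigma^{2m}.
\]
Likewise $\E\ip{g,g'}^{2m}=c_m\E W^m$, where $W=g^T\Sigma g=\sum_i\lambda_i^2\xi_i^2$ for independent standard Gaussians $\xi_i$. Gaussian integration by parts gives, for $j\ge1$,
\[
\E W^{j+1}=\sigma^2\E W^j+2j\E\Big[W^{j-1}\sum_i\lambda_i^4\xi_i^2\Big]\le(\sigma^2+2j\lambda^2)\E W^j .
\]
Thus $\E W^m\le(\sigma^2+2m\lambda^2)^m$. Now~\eqref{eq:tensor} yields $\E Q^{2m}\ge c_m\sigma^{4m}/(\sigma^2+2m\lambda^2)^m$.
\end{proof}

For positive semidefinite $Q$, define a seminorm by $|u|_Q^2=\E_{x,x'}u(x)Q(x,x')u(x')$.

\begin{lemma}[Finding a Witness]\label{lem:witness}
For all $K$ and $\delta$ there is $\eta>0$ such that the following holds. Given a positive semidefinite kernel $Q$ on $U\times U$ with zero row means, $\norm Q_b\le K$ and $\norm Q_2\ge\delta$, we can find $S\subseteq U$ with $|1_S|_Q^2\ge\eta$ in time $O(|U|^3)$.
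\end{lemma}
\begin{proof}
We return the set maximizing $|1_S|_Q$ among the level sets $S=\{x':Q(x,x')>t\}$ of all rows of $Q$. After sorting a row, its level sets can be evaluated one after another in time $O(|U|)$ each. Let $\eta_0$ be the largest value of $|1_S|_Q^2$ found.

Apply Lemma~\ref{lem:welch} with $m=\lceil3eK^2/\delta^2\rceil\le b/2$. If $2m\lambda^2\le\sigma^2$, it gives $K^2\ge m\delta^2/(2e)>K^2$, which is absurd. Hence $\lambda\ge\delta/\sqrt{2m}$.

Let $u=Q(x,\cdot)$ be a row, and write $u=\int_{-\infty}^\infty(1_{u>t}-1_{t<0})\,dt$. Constant functions have seminorm zero, so the integrand has seminorm at most $\sqrt{\eta_0}$. Up to sign, the integrand is also the indicator of a subset of $\{|u|\ge|t|\}$. By Markov's inequality its seminorm is therefore at most $\sqrt\lambda\,\norm u_4^2/t^2$. Integrating the smaller of the two bounds gives $|u|_Q^2\le16\sqrt{\eta_0\lambda}\,\norm u_4^2$. Averaging over the rows,
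\[
\lambda^3\le\sum_i\lambda_i^3=\E_x|Q(x,\cdot)|_Q^2\le16\sqrt{\eta_0\lambda}\,K^2 .
\]
So $\eta_0\ge\lambda^5/(256K^4)$, which is bounded below in terms of $K$ and $\delta$.
\end{proof}

Our notion of regularity asks for a bounded model that is bounded away from zero. The model need not be constant.

\begin{definition}
A subgraph $H$ between $X$ and $Y$ is \emph{$(a,M,\delta)$-regular} if $\norm{H-h}_\square\le\delta$ for some function $h\colon X\times Y\to[a,M]$.
\end{definition}

In the next lemma it matters that $M'$ does not depend on $\delta$. Only the center of the star pays for the precision.

\begin{lemma}[Regularizing a Star]\label{lem:star}
For every $M$ there is $M'\ge M$, and for every $\delta$ there is then $\kappa\in(0,1]$, such that the following holds. Let $X,Y_1,\dots,Y_s$ be $M$-large sets in distinct parts. Let $H_l$ be a subgraph between $X$ and $Y_l$ in which every $x\in X$ has degree at least $a_l\ge1/M$. In time $O(n^3)$ we can find $U\subseteq X$ and $Y_l'\subseteq Y_l$ such that $|U|\ge\kappa|X|$, $|Y_l'|\ge|Y_l|/M'$, and every $H_l[U,Y_l']$ is $(0.99a_l,M',\delta)$-regular.
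\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:codegrees} to each pair $(X,Y_l)$, and set $K_1=2kK$ and $M'=40000K_1M^2$. Let $P$ be the sum of the codegree functions of the graphs $H_l$. For $U\subseteq X$ define
\begin{gather*}
h_l^U(y)=\E_{x\in U}H_l(x,y),\qquad
\mathcal E(U)=\sum_l\norm{h_l^U}_2^2=\E_{x,x'\in U}P(x,x'),\\
Q_U(x,x')=\sum_l\big\langle H_l(x,\cdot)-h_l^U,\;H_l(x',\cdot)-h_l^U\big\rangle\qquad(x,x'\in U).
\end{gather*}
The kernel $Q_U$ is positive semidefinite with zero row means. It arises from the restriction of $P$ to $U\times U$ by subtracting the row and column means and adding the overall mean. If $|U|\ge2^{-b/2}|X|$, that restriction has $b$-norm at most $K_1$. In that case $\mathcal E(U)\le K_1$ and $\norm{Q_U}_b\le4K_1$.

Start with $U=X$. While $\norm{Q_U}_2\ge\delta^2/M'$, use Lemma~\ref{lem:witness} to find $S\subseteq U$ with $|1_S|_{Q_U}^2\ge\eta$. With $\beta=|S|/|U|$ we have
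\[
\beta\,\mathcal E(S)+(1-\beta)\,\mathcal E(U\setminus S)-\mathcal E(U)\ge\beta^2\sum_l\norm{h_l^S-h_l^U}_2^2=|1_S|_{Q_U}^2\ge\eta .
\]
Also $\eta\le|1_S|_{Q_U}^2=|1_{U\setminus S}|_{Q_U}^2\le4K_1\min\{\beta,1-\beta\}$. Replace $U$ by whichever of $S$ and $U\setminus S$ has the larger value of $\mathcal E$. Each round raises $\mathcal E(U)$ by at least $\eta$ and keeps at least an $\eta/(4K_1)$-fraction of $U$. During the first $K_1/\eta+1$ rounds, $U$ thus keeps a constant fraction $\kappa\ge2^{-b/2}$ of $X$. The bound $\mathcal E(U)\le K_1$ then forces the loop to stop within these rounds.

Consider the final $U$, and write $h_l=h_l^U$. The summands of $Q_U$ are positive semidefinite, so each has $2$-norm at most $\norm{Q_U}_2$. This means that $\norm{H_l-h_l}_\square\le\delta/\sqrt{M'}$ on $U\times Y_l$. Let $Y_l'=\{y\in Y_l:0.99a_l\le h_l(y)\le M'\}$. Since $\norm{h_l}_2^2\le K_1$,
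\[
a_l\le\E h_l\le0.99a_l+\sqrt{K_1|Y_l'|/|Y_l|}+K_1/M' .
\]
Here $K_1/M'\le0.005a_l$, so $|Y_l'|/|Y_l|\ge(0.005a_l)^2/K_1\ge1/M'$. By~\ref{B2}, we have $\norm{H_l-h_l}_\square\le\delta$ on $U\times Y_l'$.
\end{proof}

\section{Dense Spots from Missing Triangles}\label{sec:triangles}

We will embed a clique one vertex at a time. After many vertices, the candidate sets are only $M$-large, and their relative densities may have fallen to $1/M$, for a huge constant $M$. A single density increment inside such sets is far from a dense spot. The idea is to show that increments can be \emph{repeated}. Each repetition gains density at an absolute rate, so enough repetitions outweigh any initial loss. The dependence on $k$ then affects only the number of repetitions.

We begin with a single increment, following~\cite{KM23,KLM24,CLW26}.

\begin{lemma}[Density Increment]\label{lem:increment}
Let $(u_x)_{x\in X}$ and $(w_y)_{y\in Y}$ be nonnegative functions on a set $Z$, each with mean $1$. Suppose that $\ip{u_x,w_y}\le1/2$ for at least a $2^{-2b}$-fraction of the pairs $(x,y)$. Then, possibly after exchanging the two families, there are $x_0\in X$ and $t\ge1.2$ such that $\ip{u_x,u_{x_0}}\ge t$ for at least a $t^{-40b}$-fraction of $x\in X$.
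\end{lemma}
\begin{proof}
Let $m=20b$, which is even. Since the means are $1$, we have $\ip{u_x,2-w_y}=2-\ip{u_x,w_y}$ and $\ip{2-w_y,2-w_{y'}}=\ip{w_y,w_{y'}}$. By~\eqref{eq:tensor},
\[
\sqrt{\E\ip{u_x,u_{x'}}^m\cdot\E\ip{w_y,w_{y'}}^m}\ge\E\big(2-\ip{u_x,w_y}\big)^m\ge2^{-2b}\,1.5^m\ge1.39^m .
\]
By symmetry we may assume that some $x_0$ has $\E_x\ip{u_x,u_{x_0}}^m\ge1.39^m$. If no $t\ge1.2$ were as claimed, this moment would be at most $1.2^m+\int_{1.2}^\infty mt^{m-1}t^{-2m}\,dt\le1.2^m+1<1.39^m$.
\end{proof}

The increment restricts one side to an arbitrary set, and this can destroy the regularity of both pairs at that side. The other restricted side is a neighborhood, however, and we will see that the third pair stays regular on it. So we need regularity of only one pair in our invariant.

\begin{definition}
An \emph{$(M,\delta)$-obstruction} consists of $M$-large sets $X,Y,Z$ in distinct parts, a subgraph $H$ of $G$ on these sets, and numbers $a_1,a_2,a_3\ge1/M$, such that:
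\begin{itemize}
\item every $x\in X$ has degree at least $a_1$ in $H[X,Y]$ and at least $a_2$ in $H[X,Z]$;
\item $H[Y,Z]$ is $(a_3,M,\delta)$-regular;
\item the \emph{triangle density} $\E_{x,y,z}H(x,y)H(x,z)H(y,z)$ is at most $\delta$.
\end{itemize}
We call $X$ its \emph{apex} and $a_1a_2a_3$ its \emph{value}.
\end{definition}

\begin{lemma}[Obstructions Persist]\label{lem:step}
For every $M$ there is $M'$, and for every $\delta'$ there is then $\delta$, such that the following holds. Given an $(M,\delta)$-obstruction, we can find in time $O(n^3)$ a number $t\ge1.2$ and an $(M',\delta')$-obstruction whose value is larger by a factor of at least $\sqrt t$. The new sets are subsets of the old ones, in some order, and each keeps at least a $t^{-41b}$-fraction.
\end{lemma}
\begin{proof}
In this proof, constants hidden by $O(\cdot)$ depend on $M$ but not on $\delta'$, except in running times. Let $\delta_1$ be sufficiently small in terms of $M$ and $\delta'$.

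\medskip\noindent\emph{Making All Pairs Regular.}
Apply Lemma~\ref{lem:star} with precision $\delta_1$ to the two graphs at the apex, and let $M_1$ and $\kappa$ be its constants. Set $\delta=\delta_1\kappa/M_1^2$. From now on, $X,Y,Z$ denote the three subsets that the lemma returns. They are constant fractions of the old sets, so they are $(M+1)$-large. Write $A=H[X,Y]$, $B=H[X,Z]$ and $C=H[Y,Z]$, and let
\[
(a_A,a_B,a_C)=(0.99a_1,\,0.99a_2,\,a_3).
\]
Each $F\in\{A,B,C\}$ is $(a_F,M_1,\delta_1)$-regular, where for $C$ we use~\ref{B2}. The triangle density is now at most $\delta M_1^2/\kappa=\delta_1$. These facts are symmetric under exchanging $(X,B)$ with $(Y,C)$.

\medskip\noindent\emph{Deleting Edges in Many Triangles.}
Let $B'$ consist of the edges $(x,z)$ of $B$ with $\E_yA(x,y)C(y,z)\le\sqrt{\delta_1}$. By Markov's inequality, $\E[B-B']\le\sqrt{\delta_1}$. Define $C'\subseteq C$ symmetrically.

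\medskip\noindent\emph{Good Vertices.}
For $x\in X$, let $Z_x\subseteq Z$ be its neighborhood in $B'$ and $D(x)$ its degree in $B'$. Call $x$ \emph{good} if
\begin{enumerate}[label=(\alph*)]
\item its degree in $A$ is at least $0.99a_A$, and $D(x)\ge0.99a_B$;
\item $C[Y,Z_x]$ is $(a_C,M_1,\delta_1^{1/4})$-regular.
\end{enumerate}
By~\ref{B1} and Markov's inequality, (a) fails for only an $O(\sqrt{\delta_1})$-fraction of $X$.

For (b), let $h$ be the function witnessing the regularity of $C$, and put
\[
Q(z,z')=\E_y\big[(C-h)(y,z)\,(C-h)(y,z')\big],\qquad P(z,z')=\E_xB'(x,z)B'(x,z').
\]
Then $\norm Q_2\le\delta_1^2$. Apply Lemma~\ref{lem:codegrees} to $(Z,X)$ and $(Z,Y)$. Together with $|C-h|\le C+M_1$, it gives $\norm P_4=O(1)$ and $\norm Q_4=O(1)$. The uniform distribution on $Z_x$ has density $B'(x,\cdot)/D(x)$. So by H\"older's inequality,
\[
\E_x\Big[D(x)^2\,\big\|(C-h)|_{Y\times Z_x}\big\|_\square^4\Big]=\E[PQ^2]\le\norm P_4\norm Q_4\norm Q_2=O(\delta_1^2),
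\]
where vertices with $D(x)=0$ contribute zero. Hence only an $O(\delta_1)$-fraction of $X$ satisfies (a) but not (b). Define good vertices of $Y$ symmetrically. The sets $X^*$ and $Y^*$ of good vertices contain at least half of $X$ and of $Y$.

\medskip\noindent\emph{The Increment.}
For $x\in X^*$ let $u_x=B'(x,\cdot)/D(x)$, and for $y\in Y^*$ define $w_y$ from $C'$ in the same way. By~\ref{B1} and~\ref{B2}, the mean of $A$ on $X^*\times Y^*$ is at least $a_A-2\delta_1\ge1/(2M)$. A pair with $\ip{u_x,w_y}>1/2$ has $\E_zB(x,z)C(y,z)\ge1/(8M^2)$. As the triangle density is at most $\delta_1$, such pairs contribute only $O(\delta_1)$ to this mean. The other pairs contribute at least $1/(4M)$. Since $A\le2^b$, they form at least a $2^{-2b}$-fraction of $X^*\times Y^*$.

Lemma~\ref{lem:increment} now applies. By symmetry, assume that it gives $x_0\in X^*$ and $t\ge1.2$. We find these by computing all inner products and sorting each row. Let
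\[
X'=\{x\in X^*:\ip{u_x,u_{x_0}}\ge t\},\qquad Z'=Z_{x_0}.
\]

\medskip\noindent\emph{The New Obstruction.}
We take the apex $X'$, the sets $Y$ and $Z'$, and the graphs $A[X',Y]$, $B'[X',Z']$ and $C[Y,Z']$. The last of these is $(a_C,M_1,\delta_1^{1/4})$-regular because $x_0$ is good. Every $x\in X'$ has degree at least $0.99a_A$ in the first, and degree $D(x)\ip{u_x,u_{x_0}}\ge0.99a_Bt$ in the second. The new numbers $0.99a_A$, $0.99a_Bt$ and $a_C$ are at least $1/(2M)$. The value has grown by a factor $0.99^4t\ge\sqrt t$.

We have $|X'|\ge\frac12t^{-40b}|X|$ and $|Z'|\ge2^{-b}|Z|/(2M)$. Since $t\ge1.2$ and $b$ is large, all three new sets keep at least a $t^{-41b}$-fraction of the sets of the given obstruction. Inspect $(X',Z')$. By~\eqref{eq:inspect},
\[
t/(2M)\le\rho(X',Z')<R\,2^{M/500}\,t^{0.082}.
\]
Thus $t=O(1)$ and $\rho(X',Z')=O(1)$. The first bound shows that the new sets are $M'$-large for some $M'\ge\max\{M_1,2M\}$ that depends only on $M$. By the second bound and the definition of $B'$, the new triangle density is at most $\sqrt{\delta_1}\,\rho(X',Z')=O(\sqrt{\delta_1})$. For small $\delta_1$, both this and $\delta_1^{1/4}$ are at most $\delta'$.
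\end{proof}

\begin{lemma}[Obstructions Yield Dense Spots]\label{lem:triangle}
For every $M$ there is $\delta$ such that, given an $(M,\delta)$-obstruction, we can find a dense spot in time $O(n^3)$.
\end{lemma}
\begin{proof}
Choose an integer $s$ with $1.2^{s/12}\ge2MR\,2^{M/500}$. Let $M_0=M$, and let $M_{i+1}$ be the constant $M'$ that Lemma~\ref{lem:step} gives for $M_i$. Set $\delta_s=1/(2M_s)$. For $i=s-1,\dots,0$, let $\delta_i$ be the constant that the lemma gives for $M_i$ and $\delta_{i+1}$. We take $\delta=\delta_0$.

Apply the lemma $s$ times, and let $T\ge1.2^s$ be the product of the numbers $t$. The final obstruction has value at least $\sqrt T/M^3$, so one of its numbers is at least $T^{1/6}/M$. The corresponding pair of sets has relative density at least $T^{1/6}/(2M)$. For the regular pair this uses~\ref{B1} and the choice of $\delta_s$. Both sets have measure at least $2^{-Mb}T^{-41b}$. The pair is a dense spot, because
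\[
R\,\big(2^{-2Mb}T^{-82b}\big)^{-\theta}=R\,2^{M/500}\,T^{0.082}\le\frac{T^{1/12+0.082}}{2M}\le\frac{T^{1/6}}{2M}.\qedhere
\]
\end{proof}

\section{Dense Spots from Missing Cliques}\label{sec:cliques}

Call sets $X_1,\dots,X_r$ in distinct parts an \emph{$(M,\delta)$-system} if they are $M$-large and every $G[X_i,X_j]$ is $(1/M,M,\delta)$-regular. We show that some vertex of a system has a system in its neighborhood. For each vertex we try to build one greedily, star by star. If every attempt gets stuck, the places where they got stuck form an obstruction.

\begin{lemma}[Embedding One Vertex]\label{lem:link}
Let $2\le r\le k$. For every $M$ there is $M'$, and for every $\delta'$ there is then $\delta$, such that the following holds. Given an $(M,\delta)$-system $X_1,\dots,X_r$, we can find in time $O(n^4)$ a vertex $v\in X_r$ and an $(M',\delta')$-system $U_1,\dots,U_{r-1}$ with $U_i\subseteq X_i\cap N(v)$.
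\end{lemma}
\begin{proof}
We fix the constants first, since the order in which they are chosen matters.

\medskip\noindent\emph{Choosing the Parameters.}
Let $M_1=2M$. For $j=1,\dots,r-2$, in increasing order:
\begin{itemize}
\item let $\eta_j$ be the constant $\delta$ of Lemma~\ref{lem:triangle} for the parameter $2kM_j$, and set $\tau_j=\eta_j/(4M^2)$;
\item let $L_j$ be the constant $M'$ of Lemma~\ref{lem:star} for the parameter $\max\{M+2,1/\tau_j\}$, and set $M_{j+1}=M_jL_j$.
\end{itemize}
Let $M'$ be the largest of $M+2$, the $L_j$ and the $2/\tau_j$. Next, given $\delta'$, for $j=r-2,\dots,1$ in decreasing order set
\[
\pi_j=\prod_{j<i\le r-2}\frac{\kappa_i}{2L_i},\qquad\delta_j=\delta'\pi_j,
\]
and let $\kappa_j$ be the constant $\kappa$ of Lemma~\ref{lem:star} for the above parameter and precision $\delta_j$. Finally, let $\delta$ be the smallest of $1/(4kM)$ and the $\eta_j$.

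\medskip\noindent\emph{The Attempts.}
Call $v\in X_r$ \emph{typical} if its degree into each $X_l$ with $l<r$ lies in $[1/(2M),2M]$. By~\ref{B1}, at most a $4kM^2\delta^2\le1/2$ fraction of $X_r$ is not typical. Fix a typical $v$. Define the \emph{weight} of a set $W\subseteq X_l\cap N(v)$ as $\E_{x\in X_l}G(v,x)1_W(x)$. All weights are at most $2M$, and a set whose weight is at least a positive constant is $(M+2)$-large.

Start with $W_l=X_l\cap N(v)$ for all $l<r$, and run the following stages for $j=1,\dots,r-2$. At the start of stage $j$, every $W_l$ with $l\ge j$ has weight at least $1/M_j$.
\begin{enumerate}
\item For $j<l<r$, let $S_l=\{x\in W_j:\rho(\{x\},W_l)<\tau_j\}$. If some $|S_l|\ge|W_j|/(2k)$, stop and say that $v$ \emph{fails at $(j,l)$}.
\item Otherwise remove all the sets $S_l$ from $W_j$, which leaves at least half of it. Apply Lemma~\ref{lem:star} to the induced graphs between the remainder and the sets $W_l$ for $l>j$, with $a_l=\tau_j$ and precision $\delta_j$. Let $U_j$ be the resulting center, and replace each $W_l$ by the resulting subset. This shrinks $W_l$ by a factor of at most $L_j$.
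\end{enumerate}
If $v$ does not fail, set $U_{r-1}=W_{r-1}$. One attempt takes time $O(n^3)$, so all attempts take time $O(n^4)$.

\medskip\noindent\emph{If Some Attempt Succeeds.}
Let $j<l<r$. At the end of stage $j$, the graph $G[U_j,W_l]$ is $(0.99\tau_j,L_j,\delta_j)$-regular. The final set $U_l$ keeps at least a $\pi_j$-fraction of this $W_l$. By~\ref{B2}, $G[U_j,U_l]$ is $(1/M',M',\delta')$-regular. The weight of every $U_i$ is at least a positive constant, so $U_i$ is $M'$-large. This is the required system.

\medskip\noindent\emph{If All Attempts Fail.}
Then some set $V\subseteq X_r$ with $|V|\ge|X_r|/(2k^2)$ consists of typical vertices that fail at the same $(j,l)$. Build a subgraph $H$ on $V,X_j,X_l$ as follows. Keep all edges between $X_j$ and $X_l$. Join each $v\in V$ to the sets $S_l\subseteq X_j$ and $W_l\subseteq X_l$ at which its own attempt failed.

The two degrees of $v$ in $H$ are the weights of these sets, so they lie in $[1/(2kM_j),2M]$. The quantity $\E_{y,z}H(v,y)H(v,z)H(y,z)$ is the product of the two weights and $\rho(S_l,W_l)$. It is therefore at most $4M^2\tau_j=\eta_j$. The graph $H[X_j,X_l]$ is $(1/M,M,\delta)$-regular with $\delta\le\eta_j$, and $V$ is $(M+1)$-large. So $H$ is a $(2kM_j,\eta_j)$-obstruction with apex $V$, and Lemma~\ref{lem:triangle} finds a dense spot.
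\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:embedding}]
Let $M_k=1$. For $r=k,\dots,2$, let $M_{r-1}$ be the constant $M'$ that Lemma~\ref{lem:link} gives for $r$ and $M_r$. Let $\delta_1=1/2$. For $r=2,\dots,k$, let $\delta_r$ be the constant that it gives for $r$, $M_r$ and $\delta_{r-1}$. Put $\delta=\delta_k$, and compute $\norm{G[V_i,V_j]-1}_\square$ for all pairs in time $O(n^3)$.

If all these norms are at most $\delta$, then $V_1,\dots,V_k$ is a $(1,\delta)$-system. Apply Lemma~\ref{lem:link} $k-1$ times. Unless a dense spot is found, this gives $k-1$ pairwise adjacent vertices and a nonempty set of common neighbors, hence a $k$-clique.

Otherwise some $H=G[V_i,V_j]$ has $\norm{H-1}_\square>\delta$, and we find an uneven pair. Apply Lemma~\ref{lem:codegrees} with $M=1$ to $(V_i,V_j)$ and $(V_j,V_i)$. For $y\in V_j$ and $X\subseteq V_i$ let
\[
h(y)=\E_{x\in V_i}H(x,y),\qquad u_X(y)=\E_{x\in V_i}1_X(x)\,(H(x,y)-1).
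\]
Since $\norm{H-1}_\square\le\norm{H-h}_\square+\norm{u_{V_i}}_2$, one of the two terms on the right is at least $\delta/2$. Suppose it is the first. The kernel $Q(x,x')=\ip{H(x,\cdot)-h,\,H(x',\cdot)-h}$ then has zero row means, $\norm Q_2\ge\delta^2/4$ and $\norm Q_b\le4K$. Lemma~\ref{lem:witness} finds a set $S$ with
\[
\norm{u_S-\mu(S)u_{V_i}}_2^2=|1_S|_Q^2\ge\eta .
\]
So in either case we obtain a set $X$, equal to $S$ or to $V_i$, with $\norm{u_X}_2\ge\zeta_1:=\frac12\min\{\delta,\sqrt\eta\}$.

As $|u_X|\le h+1$, we have $\norm{u_X}_4\le K+1$. H\"older's inequality gives $\norm{u_X}_1\ge\norm{u_X}_2^3/\norm{u_X}_4^2\ge\zeta_1^3/(K+1)^2$. Hence one of the sets $Y=\{u_X>0\}$ and $Y=\{u_X<0\}$ satisfies
\[
\mu(X)\mu(Y)\cdot|\rho(X,Y)-1|=|\ip{u_X,1_Y}|\ge\frac{\zeta_1^3}{2(K+1)^2}=:\zeta .\qedhere
\]
\end{proof}

\end{document}
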